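# Rare Kaon Decays Limit the CKM Unitarity Deficit from a Vector-like Up Quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single up-type isosinglet vector-like quark $T$ has been proposed as the origin of the deficit $\Delta\simeq1.5\times10^{-3}$ in the first row of the CKM matrix, provided it is lighter than a few TeV. We show that present data do not allow this value at any mass between the LHC limit and 100 TeV. We combine $K^+\to\pi^+\nu\bar\nu$ and $K_L\to\mu^+\mu^-$ with meson mixing, keeping all new mixing angles and phases. With the $D^0$-$\overline D{}^0$ limit of the original proposal, we derive analytically $\Delta<1.0\times10^{-3}$ at $2\sigma$, and $\Delta<0.6\times10^{-3}$ for $m_T\geq5$ TeV. Explicit points show that these bounds are within a factor of about two of the best possible with the same inputs.

## 1 Introduction

The first row of the Cabibbo-Kobayashi-Maskawa (CKM) matrix appears to fall short of the normalisation required by the Standard Model (SM). A fit to beta, kaon and tau decays gives [1]

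$$\Delta\equiv1-|V_{ud}|^2-|V_{us}|^2-|V_{ub}|^2=(1.51\pm0.53)\times10^{-3}.\tag{1.1}$$

Mixing with a vector-like quark (VLQ) produces a deficit of this sign [2]. Branco, Penedo, Pereira, Rebelo and Silva-Marcos [3] found that one up-type isosinglet $T$ can give $\sqrt\Delta\simeq0.04$ without violating their bounds from meson mixing. From perturbativity they obtained $m_T\lesssim7$ TeV, or $m_T\lesssim4.4$ TeV at $\sqrt\Delta=0.04$.

Other studies narrowed this window. Belfatto and Berezhiani [4] showed that flavour constraints restrict the mass to a few TeV. Botella et al. [5] obtained $m_T<3.2$ TeV at $\sqrt\Delta=0.04$, showed how the new phases can accommodate $\epsilon_K$, and noted a reduction of $K\to\pi\nu\bar\nu$.

The closest work to ours is the global fit of Crivellin, Kirk, Kitahara and Mescia [1]. It already confronts the singlet with both rare kaon decays and charm mixing, and it prefers a doublet (see also [6]). That fit uses a fixed scale of 2 TeV and couplings to the first two generations only. It therefore leaves open whether a different mass, mixing with the top quark, or a tuning of phases could rescue the singlet. The value $\sqrt\Delta\simeq0.04$ is still used for this model in recent work [7].

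In this paper we cover all of these possibilities. The starting point is the known fact that new physics coupled to quark doublets cannot be aligned with the up and down sectors at once [8]. Charm mixing aligns $T$ with the up quark, so a large $\Delta$ implies an $s\to d$ amplitude opposite in sign to the SM one. This suppresses $K^+\to\pi^+\nu\bar\nu$, whose rate NA62 has now measured to 20% [9].

The rate could be restored in three ways: by mixing with the top quark, by a large imaginary part, or by a contribution large enough to reverse the sign of the amplitude. We show that $B_d$ mixing limits the first and $\epsilon_K$ limits the second. The third is excluded by $K_L\to\mu^+\mu^-$, given the long-distance amplitude of Ref. [10]. The result is an upper bound on $\Delta$ itself, which a lighter $T$ cannot evade.

Section 2 fixes the notation and lists the assumptions. Section 3 derives the inequalities obeyed by the flavour amplitudes. Section 4 compares them with data and examines explicit points. We conclude in section 5.

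## 2 Notation and Framework

### 2.1 Parameterisation

We add to the SM a Dirac fermion in the representation $(\mathbf 3,\mathbf 1)_{2/3}$, with general mass terms and Yukawa couplings. The $4\times3$ charged-current matrix $V$ consists of the first three columns of a unitary matrix. As in Refs. [3,11], we write that matrix as

$$R_{34}(\theta_{34})\,R_{24}(\theta_{24},\delta_{24})\,R_{14}(\theta_{14},\delta_{14})\,\mathrm{diag}(U,1),$$

where $U$ is a $3\times3$ unitary matrix in the standard phase convention. With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, one has $\Delta=s_{14}^2$.

Define $\alpha=c_{24}s_{14}$, $\beta=s_{24}$, $k=c_{14}c_{24}$ and

$$n_i=-\left(\alpha\,e^{i\delta_{14}}U_{ui}+\beta\,e^{i\delta_{24}}U_{ci}\right),\qquad i=d,s,b .\tag{2.1}$$

The last two rows of $V$ are then exactly

$$V_{ti}=c_{34}U_{ti}+s_{34}n_i,\qquad V_{Ti}=-s_{34}U_{ti}+c_{34}n_i .\tag{2.2}$$

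The $Z$ couplings of up-type quarks involve $F=VV^\dagger=1-aa^\dagger$, where $a$ is the fourth column of the unitary matrix. In particular,

$$a_t=ks_{34},\qquad a_T=kc_{34},\qquad |F_{uc}|=c_{14}s_{14}s_{24},\qquad \Delta_3\equiv|a_t|^2 .\tag{2.3}$$

For the kaon system let $\lambda_j=V_{js}^*V_{jd}$, $\lambda_0=U_{ts}^*U_{td}$ and $\ell=n_s^*n_d$. Since eq. (2.2) is a rotation, $\lambda_t+\lambda_T=\lambda_0+\ell$. We can therefore write

$$\lambda_t=\lambda_0-\xi,\qquad\lambda_T=\ell+\xi .\tag{2.4}$$

The quantity $\xi$ carries the effect of mixing with the top quark. Using $U_{ti}=c_{34}V_{ti}-s_{34}V_{Ti}$, one obtains two identities:

$$\xi=-s_{34}\left(U_{ts}^*V_{Td}+n_s^*V_{td}\right),\tag{2.5}$$

$$-s_{34}c_{34}\left(V_{ts}^*V_{Td}+V_{Ts}^*V_{td}\right)=\xi+s_{34}^2(\lambda_t-\lambda_T).\tag{2.6}$$

### 2.2 Parameter space

We consider arbitrary phases $\delta_{14},\delta_{24}$ and

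$$1.15\ \text{TeV}\le m_T\le100\ \text{TeV},\quad \Delta\le3.1\times10^{-3},\quad s_{34}\le0.3,\quad s_{14}s_{24}\le3\times10^{-4}.\tag{H1}$$

The lower mass is the ATLAS limit on a singlet decaying to light quarks [12]. At the upper mass, $\Delta=3\times10^{-4}$ would already require a Yukawa coupling of about 10. The other conditions are the $3\sigma$ range of eq. (1.1), the requirement $|V_{tb}|\gtrsim0.95$, and a loose form of the charm-mixing limit of section 3.1.

The matrix $U$ is fixed by tree-level decays. We take $s_{12}=0.225$, $|U_{cb}|=0.0411(12)$, $|U_{ub}|=0.00382(20)$ and $\gamma=65.7(3.0)^\circ$ [13]. These give $\mathrm{Re}\,\lambda_0=-3.09(21)\times10^{-4}$ and $\mathrm{Im}\,\lambda_0=1.43(9)\times10^{-4}$. We impose the $2\sigma$ ranges

$$\begin{gathered}2.66\le-10^4\,\mathrm{Re}\,\lambda_0\le3.52,\qquad1.24\le10^4\,\mathrm{Im}\,\lambda_0\le1.62,\\ |U_{ub}|\le0.0043,\quad|U_{cb}|\le0.044,\quad0.0078\le|U_{td}|\le0.0091,\quad|U_{td}/U_{ts}|\le0.22 .\end{gathered}\tag{H2}$$

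They imply $|\lambda_0|<3.9\times10^{-4}$. Two further conditions, (H3) on $B_d$ mixing and (H4) on $\epsilon_K$, are stated in section 3.

### 2.3 Misalignment with the down quark

With $\phi=\delta_{24}-\delta_{14}$, eq. (2.1) gives

$$\ell=\alpha^2U_{us}^*U_{ud}+\beta^2U_{cs}^*U_{cd}+\alpha\beta\left(e^{i\phi}U_{us}^*U_{cd}+e^{-i\phi}U_{cs}^*U_{ud}\right).$$

Here $U_{us}^*U_{ud}\ge0.219$, $\mathrm{Re}(U_{cs}^*U_{cd})\ge-0.219$ and $|U_{us}^*U_{cd}+U_{cs}U_{ud}^*|\le0.9$. Hence, for every $\phi$,

$$\mathrm{Re}\,\ell\ \ge\ \Omega\equiv0.219\,(\alpha^2-\beta^2)-0.9\,\alpha\beta .\tag{2.7}$$

The quantity $\Omega$ vanishes at $\beta/\alpha\simeq\tan\theta_{12}$, where $T$ can be aligned with the down quark. Our aim is to bound $\Omega$ from above.

From now on $\lambda_j$, $\lambda_0$, $\ell$, $\xi$, $\Omega$ and the kaon decay amplitudes are quoted **in units of $10^{-4}$**. Mixing angles, matrix elements and $\Delta$ are not rescaled.

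### 2.4 Loop functions

Let $x_j=m_j^2/M_W^2$, with $M_W=80.37$ GeV and $x_t=4.09$. The box function is [14]

$$S(x,y)=xy\left[\frac{f(x)-f(y)}{x-y}-\frac{3}{4(1-x)(1-y)}\right],\qquad f(x)=\frac{(1-2x+x^2/4)\ln x}{(1-x)^2}.$$

We write $S_t=S(x_t,x_t)=2.302$, $S_{tT}=S(x_t,x_T)$ and $S_T=S(x_T,x_T)$, and define

$$g_1=\frac{S_{tT}-S_t}{S_t},\qquad g_2=\frac{S_T-2S_{tT}+S_t}{S_t}.$$

The Inami-Lim functions for the rare decays are $x/8+\hat X(x)$ and $x/8+\hat Y(x)$, where

$$\hat X=\frac{3x}{8(x-1)}\left[\frac{x-2}{x-1}\ln x+1\right],\qquad \hat Y=\frac{3x}{8(x-1)}\left[\frac{x}{x-1}\ln x-1\right].$$

Below, $\hat X$ and $\hat Y$ are evaluated at $x_T$. We also need

$$N(x,y)=\frac{xy}{8}\,\frac{\ln(x/y)}{x-y},\qquad N(x,x)=\frac x8,\qquad N\equiv N(x_t,x_T).$$

| $m_T$ [TeV] | $\hat X$ | $\hat Y$ | $N$ | $S_{tT}$ | $S_T$ | $g_1$ | $g_2$ |
|---|---|---|---|---|---|---|---|
| 1.15 | 2.372 | 1.638 | 2.041 | 6.236 | 57.0 | 1.709 | 20.3 |
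| 2.5 | 2.953 | 2.208 | 2.807 | 7.839 | 250.0 | 2.405 | 102.8 |
| 5 | 3.473 | 2.724 | 3.507 | 9.261 | 977.7 | 3.023 | 417.7 |

**Table 1:** Loop functions. At 100 TeV, $N<6.57$ and $S_{tT}<15.4$.

For $m_T\ge1.15$ TeV, the derivatives with respect to $\ln x_T$ lie in $[0.36,0.38]$ for $\hat X$ and $\hat Y$, in $[0.47,0.52]$ for $N$, and in $[1.02,1.04]$ for $S_{tT}$. The functions $S_T$ and $g_2$ grow faster than $x_T^{0.9}$. Thus every function in Table 1 increases with $m_T$, while $g_1/g_2$, $N/\sqrt{g_2}$, $S_{tT}/S_T$ and $\hat X/S_T$ decrease. In the same range,

$$N\le1.2\,g_1,\qquad\hat Y\ge0.69\,\hat X,\qquad S_T\ge x_T/4,\qquad x_t/8\le N\le x_T/8 .\tag{2.8}$$

## 3 New Physics

The contributions of $T$ are taken at one loop. As in Ref. [5], the $tt$, $tT$ and $TT$ boxes carry a common QCD factor.

We divide the masses into the three ranges of Table 2 and assign a threshold $\Omega_0$ to each. **In sections 3.2–3.4 we assume $\Omega\ge\Omega_0$.** Section 4 shows that the consequences of this assumption conflict with data.

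| Range | $m_T$ [TeV] | $\Omega_0$ | $\hat X_0$ | $L_0$ | $w_0$ | $\nu$ | $\xi_0$ | $Q_0$ |
|---|---|---|---|---|---|---|---|---|
| I | 1.15–2.5 | 1.10 | 2.37 | 0.169 | 0.077 | 0.171 | 0.37 | 0.83 |
| II | 2.5–5 | 0.90 | 2.95 | 0.047 | 0.051 | 0.160 | 0.26 | 0.77 |
| III | 5–100 | 0.67 | 3.47 | 0.015 | 0.025 | 0.121 | 0.14 | 0.59 |

**Table 2:** Constants valid throughout each range. $\hat X_0$ is a lower bound on $\hat X$. The last five columns are derived in section 3.2.

### 3.1 $D^0$-$\overline D{}^0$ mixing

Tree-level $Z$ exchange generates $(\bar u_L\gamma^\mu c_L)^2$ with coefficient $G_FF_{uc}^2/\sqrt2$. The box with two $T$ quarks adds $G_F^2m_T^2F_{uc}^2/16\pi^2$, with the same sign [4]. The usual requirement that the new contribution not exceed the measured mass difference reads

$$|F_{uc}|\le\frac{F_D}{\sqrt{1+(m_T/4\pi v)^2}},\qquad4\pi v=3.094\ \text{TeV}.\tag{3.1}$$

Ref. [3] uses $F_D^2=1.5\times10^{-8}$, that is, $F_D=1.225\times10^{-4}$. Ref. [7] uses the weaker limit $1.6\times10^{-4}$. We give results for both.

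### 3.2 $B_d^0$-$\overline B{}_d^0$ mixing

Let $\Lambda=V_{tb}^*V_{td}+V_{Tb}^*V_{Td}=U_{tb}^*U_{td}+n_b^*n_d$. Column unitarity fixes $\Lambda$ in terms of the first two rows of $V$. With $r=V_{Tb}^*V_{Td}/\Lambda$, the mixing amplitude is proportional to

$$\Lambda^2S_t\,(1+2g_1r+g_2r^2).$$

We impose the 95% CL limit on the relative size of a new contribution [15],

$$|2g_1r+g_2r^2|\le0.26 .\tag{H3}$$

**The allowed values of $r$.** Put $L=2g_1/g_2\le L_0$, so that $|r|\,|r+L|\le0.26/g_2$. Let $\rho$ be the distance from $r$ to the real segment $[-L,0]$. Both factors are at least $\rho$, so $\rho^2\le|r|\,|r+L|$.

One also has $\rho L\le|r|\,|r+L|$. If the nearest point of the segment is an endpoint, the distance to the other endpoint is at least $L$. Otherwise, $\rho L$ is twice the area of the triangle with vertices $0$, $-L$ and $r$. Therefore

$$\rho\le\min\left(0.13/g_1,\ \sqrt{0.26/g_2}\right)\le w_0,\qquad|r|\le L_0+w_0 .\tag{3.2}$$

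This includes the region near $r=-L$, where the $tT$ and $TT$ boxes cancel.

**The size of $s_{34}$.** Since $\Omega>0$, eq. (2.7) requires $\beta<0.231\,\alpha$. Then eq. (2.1), (H1) and (H2) give

$$\begin{gathered}0.92\,\alpha\le|n_d|\le1.03\,\alpha,\qquad|n_s|\le0.49\,|n_d|,\qquad|n_b|\le8.1\times10^{-4},\\ |n_bn_d|\le1.03\,(0.0043\,\alpha^2+0.044\,\alpha\beta)\le0.0036\,|U_{tb}U_{td}| .\end{gathered}\tag{3.3}$$

In range I, $\Omega\ge\Omega_0$ implies $|n_d|\ge0.0206$, and eq. (3.2) gives $|r|\le0.246$. From eq. (2.2) and $s_{34}\le0.3$ we obtain in turn

$$|V_{Td}|\ge0.0169,\qquad|V_{Tb}|=\frac{|r\Lambda|}{|V_{Td}|}\le0.134,\qquad s_{34}\le\frac{|V_{Tb}|+|n_b|}{|U_{tb}|}\le0.135 .$$

Inserting the last bound back into eq. (2.2) gives

$$c_{34}\ge0.99,\qquad0.93\le|V_{Td}/n_d|\le1.07 .\tag{3.4}$$

In ranges II and III one has $|n_d|\ge0.016$ and $|r|\le0.098$. The same steps give $s_{34}\le0.074$, so eq. (3.4) holds there too.

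**Transfer to the kaon system.** Define $z=-s_{34}V_{Td}/U_{td}$. Eq. (2.2) implies

$$(z-r)\,U_{tb}^*U_{td}=r\,n_b^*n_d-c_{34}\,n_b^*V_{Td},$$

so $|z-r|<0.005$ by eqs. (3.3) and (3.4). We may thus write

$$z=-\tau+w,\qquad0\le\tau\le L_0,\qquad|w|\le w_0+0.005,\qquad N|w|\le\nu .\tag{3.5}$$

The last bound follows from $|w|\le\rho+0.005$ and eq. (3.2). In range I we use $N\le1.2g_1$, and in the other ranges the decrease of $N/\sqrt{g_2}$. Since $s_{34}=|zU_{td}/V_{Td}|$, one also finds in each range

$$s_{34}^2\le0.06\,|z|<0.016 .\tag{3.6}$$

Finally, $c_{34}V_{td}=U_{td}(1-z)$, and eq. (2.5) becomes

$$\xi=\lambda_0z(1+\varepsilon),\qquad|\varepsilon|=\left|\frac{n_sV_{td}}{U_{ts}V_{Td}}\right|\le\frac{0.49}{0.93}\times0.22\times\frac{1.251}{0.99}<0.15 .\tag{3.7}$$

By (H2), $\lambda_0(1+\varepsilon)$ has real part below $-2$, imaginary part between $0$ and $2.21$, and modulus below $4.49$. It follows that

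$$\mathrm{Re}\,\xi\ge2\tau-\xi_0,\qquad-2.21\,\tau-4.49\,|w|\le\mathrm{Im}\,\xi\le4.49\,|w|\le\xi_0 .\tag{3.8}$$

Mixing with the top quark can therefore lower $\mathrm{Re}\,\lambda_T$ by at most $\xi_0$.

### 3.3 CP violation in $K_L\to\pi\pi$

Write $\lambda_T=p+iq$ and $p_0=\Omega_0-\xi_0>0$. Eqs. (2.4), (2.7) and (3.8) give

$$\begin{gathered}p\ge p_0+2\tau,\qquad0<\mathrm{Im}\,\lambda_t\le2.0+2.21\,\tau<2.4,\\2.66-\xi_0\le-\mathrm{Re}\,\lambda_t\le3.52-\Omega_0+p .\end{gathered}\tag{3.9}$$

We eliminate $\lambda_c$ by column unitarity, as in Ref. [16]. Up to a real term, the kaon mixing amplitude is then proportional to

$$\mathcal M=S_t\lambda_t^2+2S_{tT}\lambda_t\lambda_T+S_T\lambda_T^2-2C_t\lambda_t-2C_T\lambda_T .$$

The charm terms are $C_j=\lambda_u(\eta_{ut}/\eta_{tt})[S(x_c,x_j)-S(x_c,x_c)]$, with $\eta_{ut}\simeq0.40$ and $\eta_{tt}\simeq0.55$. This gives $C_t\simeq3.2$, while $C_T$ rises from about 3.8 to 4.7 over our mass range.

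The measured value and sign of $\epsilon_K$ require $E\equiv-\frac12\mathrm{Im}\,\mathcal M\simeq16$, in units of $10^{-8}$. We allow

$$13\le E\le19,\qquad2.5\le C_t\le3.5,\qquad0\le C_T\le0.7\,S_{tT}.\tag{H4}$$

The imaginary part of $\mathcal M$ is linear in $q$, so

$$q\,G_T=G_t\,\mathrm{Im}\,\lambda_t-E,\tag{3.10}$$

$$G_t=-S_t\,\mathrm{Re}\,\lambda_t+C_t-S_{tT}\,p,\qquad G_T=S_T\,p+S_{tT}\,\mathrm{Re}\,\lambda_t-C_T .$$

Using eq. (3.9) and Tables 1 and 2, one finds in all three ranges

$$\begin{aligned}G_T&\ge(S_T-S_{tT})\,p-S_{tT}(4.22-\Omega_0)\ \ge\ S_T\,[\,0.30+0.89(p-p_0)\,],\\ G_t&\le S_t(3.52-\Omega_0)+3.5-(S_{tT}-S_t)\,p\ \le\ 6.4-7.8\,\tau,\\ G_t&\ge S_t(2.66-\xi_0)+2.5-S_{tT}\,p\ \ge\ -15.4\,(p-p_0).\end{aligned}$$

The first line shows that $G_T>0$. The second gives

$$G_t\,\mathrm{Im}\,\lambda_t\le(6.4-7.8\tau)(2.0+2.21\tau)\le12.8<E,$$

so $q$ is negative. The third bounds its size:

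$$0<-q\le\frac{19+37(p-p_0)}{S_T\,[\,0.30+0.89(p-p_0)\,]}\le\frac{64}{S_T}.\tag{3.11}$$

### 3.4 Rare kaon decays

Including the non-diagonal $Z$ couplings, the $s\to d\nu\bar\nu$ amplitude is [5,17]

$$A_X=\lambda_cX_c+\lambda_tX_t+\lambda_T\left(\frac{x_T}{8}+\hat X\right)+\sum_{i,j=t,T}V_{is}^*(F-1)_{ij}V_{jd}\,N(x_i,x_j).\tag{3.12}$$

The $s\to d\mu^+\mu^-$ amplitude $A_Y$ follows by replacing $X$ with $Y$. The SM inputs are [18]

$$\begin{aligned}X_t&=1.462,&\lambda_cX_c&=-5.61\,P_X,&P_X&=0.405(24),\\Y_t&=0.931,&\lambda_cY_c&=-5.61\,P_Y,&P_Y&=0.115(18).\end{aligned}$$

We have dropped the charm terms in the sum and the imaginary parts of $\lambda_cX_c$ and $\lambda_cY_c$. They are below 0.01 in our units.

Eqs. (2.3) and (2.6) bring the amplitudes to the form

$$\begin{aligned}A_X&=-5.61P_X+X_t\lambda_t+(\hat X+\delta_T)\lambda_T+Q,\\A_Y&=-5.61P_Y+Y_t\lambda_t+(\hat Y+\delta_T)\lambda_T+Q,\end{aligned}\tag{3.13}$$

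where

$$\delta_T=(\alpha^2+\beta^2)\frac{x_T}{8}+\Delta_3\left(\frac{x_T}{8}-N\right),\qquad Q=k^2N\xi+\Delta_3\left(N-\frac{x_t}{8}\right)\lambda_t .$$

Eqs. (2.8) and (3.6) give $0\le\delta_T\le0.01\,S_T$. Since $|\lambda_t|\le1.29|\lambda_0|$, eqs. (3.6) and (3.7) also give $Q=k^2N\lambda_0z(1+\varepsilon')$ with $|\varepsilon'|\le0.23$. The term proportional to $\tau$ has a non-negative real part, so

$$\mathrm{Re}\,Q\ge-1.23\times3.9\,\nu\ge-Q_0 .\tag{3.14}$$

We can now derive the three inequalities on which the result rests.

**The imaginary part is small.** One has

$$\mathrm{Im}\,A_X=X_t\,\mathrm{Im}\,\lambda_0+(k^2N-X_t)\,\mathrm{Im}\,\xi+\Delta_3\left(N-\frac{x_t}{8}\right)\mathrm{Im}\,\lambda_t+(\hat X+\delta_T)\,q .$$

Let $N_{\max}$ be the value of $N$ at the top of a range. The four terms are bounded as follows.

- The first lies in $[1.81,2.37]$, by (H2).
- The second lies in $[-0.94,0.43]$, by eq. (3.8). Here we use $k^2N>X_t$, $(N-X_t)|w|\le(1-X_t/N_{\max})\,\nu\le0.095$ and $2.21(N_{\max}-X_t)L_0\le0.51$.
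- The third lies in $[0,0.09]$, by eqs. (3.5), (3.6) and (3.9).
- The fourth lies in $[-3.33,0]$, by eq. (3.11) and $\hat X+\delta_T\le0.052\,S_T$.

Adding them gives

$$|\mathrm{Im}\,A_X|\le2.9 .\tag{3.15}$$

**The interference is destructive.** Let $A_0=-5.61P_X+X_t\,\mathrm{Re}\,\lambda_0<0$ be the SM value of $\mathrm{Re}\,A_X$. Then

$$\begin{aligned}\mathrm{Re}\,A_X-A_0&=(\hat X+\delta_T)\,\mathrm{Re}\,\ell+(\hat X+\delta_T-X_t)\,\mathrm{Re}\,\xi+\mathrm{Re}\,Q\\&\ge\hat X_0(\Omega-\xi_0)+X_t\xi_0-Q_0 .\end{aligned}$$

With the constants of Table 2, this gives in every range

$$\mathrm{Re}\,A_X-A_0\ge1.44+\hat X_0\,(\Omega-\Omega_0).\tag{3.16}$$

**The two decays are correlated.** In the combination $A_Y-0.69A_X$, the coefficient of $\lambda_T$ is non-negative by eq. (2.8). Since $p>0$, that term can be dropped from a lower bound. The top term is at least $0.0777\times2.29$, and the $Q$ term is at least $-0.31\times0.83$. Hence

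$$\mathrm{Re}\,A_Y\ge0.69\,\mathrm{Re}\,A_X+5.61\,(0.69P_X-P_Y)-0.08 .\tag{3.17}$$

## 4 Numerical analysis

### 4.1 Kaon data

The branching ratio is $\mathrm{Br}(K^+\to\pi^+\nu\bar\nu)=0.1551\,|A_X|^2\times10^{-11}$ [18]. The NA62 result from the 2016–2024 data is [9]

$$\mathrm{Br}(K^+\to\pi^+\nu\bar\nu)=\left(9.6^{+1.9}_{-1.8}\right)\times10^{-11}.$$

In $K_L\to\mu^+\mu^-$, the short-distance part of the reduced amplitude has modulus $0.496\,|\mathrm{Re}\,A_Y|$ [19]. The measured rate fixes the real part of the full reduced amplitude to be $\pm1.16(24)$, and the long-distance part is $-0.16(38)$ [10]. Taking the most permissive combination of signs,

$$0.496\,|\mathrm{Re}\,A_Y|\le1.32\pm0.45 .\tag{4.1}$$

Let $\chi^2$ be the sum of the squared Gaussian pulls of five inputs: the NA62 rate, the one-sided limit (4.1), $\mathrm{Re}\,\lambda_0$, $P_X$ and $P_Y$. As in Ref. [3], we measure agreement by $\sqrt{\chi^2}$, so that $\chi^2\le4$ is the $2\sigma$ region. The SM has $\chi^2\simeq1.9$ at central inputs, so we also treat the wider region $\chi^2\le8$.

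### 4.2 The bound on the misalignment

Suppose that $\Omega\ge\Omega_0$ and $\chi^2\le8$. Let $\sigma_B$ be the absolute pull of the NA62 rate. By eq. (3.15),

$$(\mathrm{Re}\,A_X)^2\ge53.48-11.61\,\sigma_B .\tag{4.2}$$

We consider the two signs of $\mathrm{Re}\,A_X$ separately.

**Positive sign.** The last two terms of eq. (3.17) sum to $0.84\pm0.14$. Let $\sigma$ be the quadrature sum of the pull of this number and that of eq. (4.1). Then $\sigma_B^2+\sigma^2\le\chi^2$, and eqs. (3.17) and (4.1) give

$$\mathrm{Re}\,A_X\le2.66+1.34\,\sigma .$$

Comparing with eq. (4.2),

$$46.4\le11.61\,\sigma_B+7.13\,\sigma+1.80\,\sigma^2\le3.3\,(\sigma_B^2+\sigma^2)+18.7 .$$

The last step uses $11.61\sigma_B\le3.3\sigma_B^2+10.22$ and $7.13\sigma\le1.5\sigma^2+8.48$. It follows that $\chi^2>8.3$, so this sign is excluded.

**Negative sign.** The inputs give $A_0=-6.79$ with an error below $0.35$. Let $\sigma_0$ be its absolute pull, so that $\sigma_B^2+\sigma_0^2\le\chi^2$.

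For $\sigma_B\le2$, eq. (4.2) and the concavity of the square root give $-\mathrm{Re}\,A_X\ge7.31-0.905\,\sigma_B$. If $\chi^2\le4$, the Cauchy-Schwarz inequality yields

$$\mathrm{Re}\,A_X-A_0\le-0.52+0.905\,\sigma_B+0.35\,\sigma_0<1.43 .$$

This contradicts eq. (3.16).

For $\chi^2\le8$, the slope $0.905$ becomes $0.98$ and the right-hand side is below $2.43$. Eq. (3.16) then requires $\Omega<\Omega_0+1/\hat X_0$.

We have shown that every point satisfying (H1)–(H4) obeys, in ranges I, II and III respectively,

$$\boxed{\begin{aligned}\Omega&<1.10,\ \ 0.90,\ \ 0.67&&\text{if }\chi^2\le4,\\ \Omega&<1.53,\ \ 1.24,\ \ 0.96&&\text{if }\chi^2\le8.\end{aligned}}\tag{4.3}$$

The charm limit (3.1) has not yet been used.

### 4.3 The bound on the unitarity deficit

Let $y=s_{14}s_{24}\le1.002\,|F_{uc}|$. Then $\alpha^2=\Delta-y^2$, $\beta^2=y^2/\Delta$ and $\alpha\beta\le y$. Eq. (2.7) gives

$$0.219\left(\Delta-y^2-\frac{y^2}{\Delta}\right)-0.9\,y\ \le\ 10^{-4}\,\Omega .\tag{4.4}$$

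The left-hand side increases with $\Delta$ and decreases with $y$. Inserting eq. (4.3), and eq. (3.1) at the lowest mass of each range, gives Table 3.

| $F_D$ | Region | I: 1.15–2.5 TeV | II: 2.5–5 TeV | III: 5–100 TeV |
|---|---|---|---|---|
| $1.225\times10^{-4}$ [3] | $\chi^2\le4$ | **0.99** | **0.82** | **0.58** |
| $1.225\times10^{-4}$ [3] | $\chi^2\le8$ | 1.19 | 0.97 | 0.71 |
| $1.6\times10^{-4}$ [7] | $\chi^2\le4$ | 1.15 | 0.95 | 0.67 |
| $1.6\times10^{-4}$ [7] | $\chi^2\le8$ | 1.34 | 1.10 | 0.80 |

**Table 3:** Upper bounds on $10^3\Delta$.

Every entry lies below the central value in eq. (1.1). The windows $m_T\lesssim4.4$ TeV [3] and $m_T<3.2$ TeV [5] for $\sqrt\Delta=0.04$ are therefore closed down to the LHC limit.

The 7 TeV limit of Ref. [3] corresponds, through its condition $m_T\lesssim m_t/\sqrt\Delta$, to $\Delta\simeq0.6\times10^{-3}$. For that deficit the first row of Table 3 gives $m_T<5$ TeV, without requiring Yukawa couplings of order one.

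Eq. (4.4) can also be read as a lower bound on charm mixing. At $2\sigma$, a deficit $\Delta\ge1.5\times10^{-3}$ requires

$$|F_{uc}|>2.3\times10^{-4}.\tag{4.5}$$

In the normalisation of Ref. [3], the new contribution to $\Delta m_D$ would then be at least four times the measured value.

### 4.4 Explicit points

The benchmark of Ref. [3] illustrates the mechanism. It has $m_T=1.5$ TeV and $\theta_{14}=0.03951$. Its angles and phases give

$$\lambda_0\simeq-3.02+1.44\,i,\qquad\ell\simeq2.70-0.23\,i,\qquad\xi\simeq-0.15+0.11\,i .$$

With $\hat X+\delta_T\simeq2.65$ and $N\simeq2.30$, eq. (3.13) gives $A_X\simeq-0.1+1.9\,i$. The real part cancels almost completely. The branching ratio is about $0.6\times10^{-11}$, five standard deviations below the NA62 value.

To see how far Table 3 could be improved, align $T$ exactly with the down quark (alignment with the bottom quark is studied in Ref. [20]):

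$$V=\begin{pmatrix}U'\,\mathrm{diag}(\cos\theta,1,1)\\ \sin\theta\quad0\quad0\end{pmatrix}.$$

Here $U'$ is the unitary CKM matrix at central inputs. Since $V_{Ts}=V_{Tb}=0$, the kaon and $B$ amplitudes used above equal their SM values to within 1% for the angles needed here. Conditions (H1)–(H4) hold, with $E\simeq14.7$, and $\chi^2\simeq1.9$.

For these points $|F_{uc}|=|U'_{cd}/U'_{ud}|\,\Delta\simeq0.231\,\Delta$. With $F_D=1.225\times10^{-4}$, eq. (3.1) allows $10^3\Delta=0.49$, $0.41$ and $0.278$ at $m_T=1.15$, $2.5$ and $5$ TeV. With the same inputs, the first row of Table 3 therefore cannot be lowered by more than a factor of 2.1.

## 5 Summary and Conclusions

A single up-type isosinglet quark cannot generate the central value of the first-row unitarity deficit under the constraints considered here. For all new phases, including mixing with the top quark, and for masses from 1.15 to 100 TeV, we find

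$$\Delta<1.0\times10^{-3}$$

at $2\sigma$ with the charm-mixing limit of Ref. [3]. The bound falls to $0.82\times10^{-3}$ above 2.5 TeV and to $0.58\times10^{-3}$ above 5 TeV. The central value remains excluded with the weaker charm limit of Ref. [7] and $\chi^2\le8$.

These statements use one-loop amplitudes for $T$, the ranges (H1)–(H4) and Gaussian errors. They also depend on two hadronic inputs. The first is the conventional limit (3.1), which assumes no large cancellation against long-distance charm mixing. Eq. (4.5) shows how large such a cancellation would have to be. The second is the dispersive $K_L\to\mu^+\mu^-$ amplitude of Ref. [10], which is needed only to exclude the sign-reversed solution.

The model itself is not excluded. It can still give a deficit of about $0.5\times10^{-3}$, which reduces the tension in eq. (1.1). If the present central value is confirmed with a smaller error, however, one vector-like up quark will not be enough to explain it.
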